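\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\db}{\overline{\partial}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tom}{\widetilde{\omega}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\re}{\operatorname{Re}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{pf}{\par\medskip\noindent{\bf Proof:} }%
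{\ \rule{5pt}{5pt}\par\medskip}

\begin{document}

\begin{center}
{\LARGE\bf Embedding of locally conformally K\"ahler\\[2mm]
manifolds with vanishing Bott--Chern class}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small
\hspace{0.1\linewidth}
\begin{minipage}[t]{0.76\linewidth}
{\bf Abstract} \\
The Bott--Chern class of a locally conformally K\"ahler (LCK) manifold
vanishes when its K\"ahler covering has an automorphic potential, of
arbitrary sign. Ornea and Verbitsky showed that a compact manifold of
this kind, of dimension at least 3, embeds into a linear Hopf manifold.
Their proof first makes the potential positive by solving a Levi
problem, and then applies the filling theorem of Rossi and
Andreotti--Siu. We give a proof in which both steps are replaced by one
$L^2$-estimate for functions on the covering. It uses no Stein theory,
and the existence of a positive potential becomes a corollary. The same
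proof works for surfaces, without their classification.
\end{minipage}
}

\tableofcontents

\section{Introduction}

\subsection{LCK manifolds with vanishing Bott--Chern class}

Let $M$ be a compact, connected complex manifold of dimension
$n\geq 2$. A Hermitian form $\omega$ on $M$ is {\bf locally conformally
K\"ahler} (LCK) if $d\omega=\theta\wedge\omega$ for a closed real
1-form $\theta$, called {\bf the Lee form}. Let $\partial_\theta$ and
$\db_\theta$ be the Hodge components of $d_\theta=d-\theta$. In
\cite{OV1}, Ornea and Verbitsky associated with $\omega$ its
{\bf Bott--Chern class}, which is zero precisely when
\begin{equation}\label{BC}
\omega=\ii\partial_\theta\db_\theta\phi_0
\quad\text{for some }\phi_0\in C^\infty(M).
\end{equation}
On a covering where $\theta=d\nu$, one has
\begin{equation}\label{conj}
\ii\partial_\theta\db_\theta\phi_0
=e^{\nu}\,\ii\partial\db(e^{-\nu}\phi_0).
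\end{equation}
Hence $\phi_0$ can be taken real. The function $\phi=e^{-\nu}\phi_0$ is
then strictly plurisubharmonic, and deck transformations multiply it by
positive constants. Such a function is called {\bf an automorphic
potential}.

A {\bf linear Hopf manifold} is a quotient
$H_A=(\C^N\setminus 0)/\langle A\rangle$, where all eigenvalues of
$A\in \mathrm{GL}(N,\C)$ lie in the open unit disk. The purpose of this
paper is to give a direct proof of the following result. For $n\geq 3$,
it is the main theorem of \cite{OV1} (Theorem 1.4 and Corollary 5.3
there).

\begin{theorem}\label{main}
Let $M$ be a compact LCK manifold with vanishing Bott--Chern class,
$\dim_\C M\geq 2$. Then:
\begin{description}
\item[(i)] $M$ has an LCK structure whose Bott--Chern class vanishes
and whose Lee class is rational.
\item[(ii)] $M$ embeds holomorphically into a linear Hopf manifold.
\item[(iii)] A $\Z$-covering of $M$ carries a positive, proper
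automorphic potential; that is, $M$ is LCK with potential.
\end{description}
\end{theorem}

\begin{pf}
See Proposition \ref{rational}, Theorem \ref{embedding} and Corollary
\ref{positive}.
\end{pf}

\subsection{Positive potentials and Stein completions}

Part (i) is a perturbation argument. The difficulty lies in (ii) and
(iii), because an automorphic potential can change sign. Vuletescu's
example is $|z|^2+3\re z_1^2$, on the covering of the classical Hopf
manifold. This possibility was overlooked in \cite{OV1}, and the proof
was completed in \cite{OV6}; see also the book \cite{OV7}. The
completed proof has three stages.

First, the potential is made positive \cite{OV6}. A sublevel set of
$\phi_0$ is shown to be Stein, by the solution of the Levi problem and
Remmert reduction. A positive potential is constructed on this set and
glued to $\phi_0$. Second, the level sets of the new potential, which
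are compact, are filled in by the theorem of Rossi \cite{Ro} and
Andreotti--Siu \cite{AS}. The resulting Stein space is shown to differ
from the covering by one point \cite{OV2}. Third, the monodromy is
linearized, either by the Poincar\'e--Dulac theorem \cite{OV2} or by
the Riesz--Schauder theorem \cite{OV5}.

The filling theorem is false in dimension 2. For surfaces, the
embedding was deduced in \cite{OV5} from the classification, assuming
the global spherical shell conjecture. A proof of that conjecture has
recently been announced \cite{Op}; see also \cite{Li}.

\subsection{Holomorphic functions on the covering}

We remove the first two stages, and construct holomorphic functions on
the covering directly from the given potential. The sign of $\phi$
plays no role, because $\phi$ is used only as a weight.

The metric $\ii\partial\db\phi$ on the $\Z$-covering looks like a cone
without its vertex. We use the weight $e^{\phi}$ near the vertex and
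$e^{-\phi}$ near infinity. The Bochner--Kodaira inequality then gives a
lower bound for compactly supported $(0,1)$-forms at both ends. Since
the metric is incomplete, the usual density argument does not extend
this bound to other $(0,1)$-forms. Our main observation is that density
is needed only for \emph{functions}, where it follows from the maximum
principle. The barrier for the maximum principle is the conformal
factor of the Gauduchon metric.

The closest earlier argument is that of Marinescu and Dinh \cite{MD},
who also combine negative curvature at a concave end with positive
curvature at a convex one. They assume a strictly plurisubharmonic
function tending to $-\infty$ at the concave end, which gives them a
complete K\"ahler metric there. No such function is given in our
situation. Our density argument is modelled on the classical use of
Kato's inequality, and on the essential self-adjointness of the
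Laplacian on $\R^d\setminus 0$ for $d\geq 4$ \cite[Chapter X]{RS}. The
peak functions are the usual ones of H\"ormander's method, as in
\cite{Ti}. For the last stage we keep the compact operator of
\cite{OV5}; quotients of complex spaces by contractions were embedded
into Hopf manifolds earlier by Ma.~Kato \cite{Ka}. No result of LCK
geometry is used in the proofs.

\section{K\"ahler coverings with automorphic potential}

\subsection{Some classical results}

Apart from interior elliptic estimates and basic functional and complex
analysis, we rely on the following four statements.

\begin{theorem}[\cite{Ga}]\label{gauduchon}
A Hermitian form on a compact complex manifold of dimension $n\geq 2$
is conformal to a form $\omega_G$ with $\partial\db\omega_G^{n-1}=0$.
\end{theorem}

\begin{theorem}[Bochner--Kodaira--Nakano, {\cite[Chapter VII]{De}}]
\label{BKN}
Let $E$ be a Hermitian holomorphic line bundle on a K\"ahler manifold
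$(X,\Omega)$ of dimension $n$, with Chern connection $\nabla$ and real
curvature form $\Theta$. On sections of $E$, one has
$\nabla^*\nabla=2\db^*\db+\Lambda\Theta$. For compactly supported
$E$-valued forms,
\[
\|\db v\|^2+\|\db^* v\|^2\geq\langle[\Theta,\Lambda]v,v\rangle .
\]
The right side equals $(n-1)\|v\|^2$ if $v$ has type $(0,1)$ and
$\Theta=-\Omega$ on its support. It is at least $a\|v\|^2$ if $v$ has
type $(n,1)$ and $\Theta\geq a\Omega$ on its support.
\end{theorem}

\begin{theorem}[Remmert--Stein, Oka, {\cite[Chapter II, \S\S 7--8]{De}}]
\label{RSO}
Let $B\subset\C^N$ be a ball centered at $0$, and $V$ the closure in
$B$ of a closed complex submanifold of $B\setminus 0$ of pure positive
dimension, with $0\in V$. Then $V$ is an analytic set. The germs at $0$
of bounded holomorphic functions on $V\setminus 0$ form a finitely
generated module over the Noetherian ring $\mathcal O_{V,0}$.
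\end{theorem}

\begin{theorem}[Riesz--Schauder, {\cite[Chapter VII]{Co}}]\label{riesz}
Let $T$ be a compact operator on a complex Banach space, and
$\epsilon>0$. Then the space is a direct sum $W\oplus W'$ of closed
$T$-invariant subspaces, where $\dim W<\infty$, $T|_W$ is invertible,
and $\|T^k|_{W'}\|=O(\epsilon^k)$.
\end{theorem}

\subsection{Rational Lee classes}

As in \cite{OV1,OV4}, we perturb the Lee form. We keep the function
$\phi_0$ on $M$ fixed, so its sign does not matter.

\begin{proposition}\label{rational}
Let $M$ be as in Theorem \ref{main}. Then $M$ has an LCK structure with
vanishing Bott--Chern class and rational Lee class. Moreover, there are
a connected $\Z$-covering $\tM\to M$, a generator $\gamma$ of its deck
group, and a smooth function $\phi:\tM\to\R$ such that
\begin{equation}\label{cone}
\tom:=\ii\partial\db\phi>0,\qquad \phi\circ\gamma=c\,\phi,\qquad c>1 .
\end{equation}
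\end{proposition}

\begin{pf}
Write $\omega$ as in \eqref{BC}, and choose closed 1-forms $\alpha_j$
representing a basis of $H^1(M,\R)$. Put
$\theta'=\theta+\sum\epsilon_j\alpha_j$ and
$\omega'=\ii\partial_{\theta'}\db_{\theta'}\phi_0$. Since $M$ is
compact, $\omega'$ is positive for all small $\epsilon_j$, and we
choose them so that $[\theta']\in H^1(M,\Q)$. By \eqref{conj},
$d_{\theta'}\omega'=0$. Thus $\omega'$ is an LCK form with Lee form
$\theta'$, and its Bott--Chern class is zero by construction.

The periods of $\theta'$ form a finitely generated subgroup of $\Q$,
hence a cyclic one. On the corresponding covering $\tM$ we have
$\theta'=d\nu$, and $\phi=e^{-\nu}\phi_0$ is strictly plurisubharmonic.
Such a function has no maximum, so $\tM$ is not compact and the deck
group is $\Z$. One of its two generators satisfies \eqref{cone}.
\end{pf}

From now on, we fix the data \eqref{cone} and put $\sigma=\gamma^{-1}$.
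Norms, Laplacians and the volume form $dV$ on $\tM$ are those of
$\tom$. The letter $C$ denotes various positive constants.

\subsection{The maximum principle at the origin}

The conformal class of $\tom$ descends to $M$. By Theorem
\ref{gauduchon}, we can write $\tom=\rho\,\omega_G$, where $\omega_G$
is lifted from $M$ and $\partial\db\omega_G^{n-1}=0$. Then
$\rho\circ\gamma=c\rho$. Since $M$ is compact, the map
$\rho:\tM\to(0,\infty)$ is proper, and $|\phi|\leq C\rho$. Moreover,
\[
0=\partial\db(\rho^{1-n}\tom^{n-1})
=\partial\db(\rho^{1-n})\wedge\tom^{n-1},
\]
so \emph{the function $\rho^{1-n}$ is harmonic}. The set $\{\rho<1\}$
has finite volume, because $\sigma$ multiplies volumes by $c^{-n}$.

\begin{definition}
Let $\tM_c$ be the topological space obtained by adding to $\tM$ a
point $o$, called {\bf the origin}. We put $\rho(o)=0$ and take the
sets $\{\rho<R\}$ as a base of neighbourhoods of $o$. The sets
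$\{\rho\leq R\}\subset\tM_c$ are compact, and $\gamma$ extends to a
homeomorphism fixing $o$.
\end{definition}

\begin{lemma}\label{max}
Let $u\geq 0$ be a locally Lipschitz subharmonic function on $\tM$.
\begin{description}
\item[(i)] If $u$ is square integrable near $o$, then
$u\leq\max_{\rho=R}u$ on $\{0<\rho\leq R\}$, for every $R>0$.
\item[(ii)] If $u$ is square integrable on $\tM$, then $u=0$.
\end{description}
\end{lemma}

\begin{pf}
Put $S_k=\{c^{k-1}<\rho<c^{k+2}\}$. The mean value inequality for
subsolutions \cite[Theorem 8.17]{GT} bounds $u^2$ on the compact set
$\{1\leq\rho\leq c\}$ by $C\int_{S_0}u^2dV$, with $C$ independent of
$u$. Applying it to $u\circ\gamma^k$, we get
\begin{equation}\label{mean}
u^2\leq Cc^{-nk}\int_{S_k}u^2\,dV
\quad\text{on }\{c^k\leq\rho\leq c^{k+1}\},\qquad k\in\Z .
\end{equation}
In case (i), this gives $\rho^{n/2}u\to0$ at $o$. Since $n/2\leq n-1$,
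the subharmonic function $u-\epsilon\rho^{1-n}$ tends to $-\infty$ at
$o$, for every $\epsilon>0$. Its maximum over $\{0<\rho\leq R\}$ is
therefore attained on $\{\rho=R\}$. Letting $\epsilon\to0$ proves (i).
In case (ii), \eqref{mean} also gives $\max_{\rho=R}u\to0$ as
$R\to\infty$, and $u=0$ by (i).
\end{pf}

The normal family argument in the next proof is taken from \cite{OV2}.

\begin{corollary}\label{limit}
A holomorphic function $f$ on $\tM$ which is square integrable near $o$
extends continuously to $\tM_c$.
\end{corollary}

\begin{pf}
By Lemma \ref{max}, $\max_{\rho=R}|f|$ decreases to a limit $s$ as $R$
decreases to $0$. Hence a subsequence $f\circ\sigma^{k_j}$ converges
locally uniformly on $\tM$ to a holomorphic function $g$, with
$\max_{\rho=R}|g|=s$ for all $R$. Since $|g|$ attains its maximum, $g$
is a constant $a$. The maximum of $|f-a|$ on $\{\rho=c^{-k_j}\}$ thus
tends to $0$, and Lemma \ref{max}, applied to $|f-a|$, shows that
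$f\to a$ at $o$.
\end{pf}

\section{Holomorphic functions on the covering}

\subsection{The $L^2$-estimate}

Choose a smooth real function $\psi$ on $\tM$ with
\[
\psi=-\phi\ \text{ on }\{\rho\leq1\},\qquad
\psi=\phi\ \text{ on }\{\rho\geq2\}.
\]
It is bounded near $o$. Let $E$ be the trivial line bundle with the
metric $e^{-\psi}$. Its curvature $\Theta=\ii\partial\db\psi$ equals
$\mp\tom$ on these two sets, hence is bounded. In this subsection,
functions and forms take values in $E$, so that
$\|u\|^2=\int|u|^2e^{-\psi}dV$. We write $\db^*$ for the formal
adjoint, $\Box=\db^*\db$ for the Laplacian on functions, and
$C_0^\infty$ for the space of smooth functions with compact support in
$\tM$.

\begin{lemma}\label{apriori}
There is a constant $C$ such that $\|\db u\|\leq C\|\Box u\|$ for all
$u\in C_0^\infty$.
\end{lemma}

\begin{pf}
Let $v$ be a smooth $(0,1)$-form with compact support, and put
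$q(v)=\|\db v\|^2+\|\db^*v\|^2$. If $v$ is supported in $\{\rho<1\}$,
Theorem \ref{BKN} gives $q(v)\geq(n-1)\|v\|^2$.

At the other end, regard $v$ as an $(n,1)$-form with values in
$E\otimes K_{\tM}^{-1}$. On $\{\rho\geq2\}$, this bundle has curvature
$\tom+\Ric(\tom)$. The Ricci form is $\gamma$-invariant, so
$\Ric(\tom)\geq-C\omega_G=-C\rho^{-1}\tom$. Hence there is $R>2$ such
that $q(v)\geq\frac12\|v\|^2$ if $v$ is supported in $\{\rho>R\}$.

Take smooth functions $\chi_0$ and $\chi_\infty$, supported in
$\{\rho<1\}$ and $\{\rho>R\}$, and equal to $1$ for small and for large
$\rho$, respectively. Then $d\chi_0$, $d\chi_\infty$ and
$1-\chi_0-\chi_\infty$ are supported in a compact set $K\subset\tM$.
The two bounds, applied to $\chi_0v$ and $\chi_\infty v$, give
\begin{equation}\label{fund}
\|v\|^2\leq C\Big(q(v)+\int_K|v|^2e^{-\psi}dV\Big)
\end{equation}
for every compactly supported $v$.

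Suppose that the lemma fails. Then there are $u_j\in C_0^\infty$ such
that the forms $v_j=\db u_j$ satisfy $\|v_j\|=1$ and
$q(v_j)=\|\Box u_j\|^2\to0$. We may assume that $v_j$ converges weakly.
The limit lies in the closure of $\db C_0^\infty$. It is also
orthogonal to this space, since
$\langle v_j,\db w\rangle=\langle\Box u_j,w\rangle\to0$ for
$w\in C_0^\infty$. So the limit is zero. The interior estimate for the
elliptic operator $\db+\db^*$ bounds $v_j$ in $W^{1,2}$ near $K$, and
by Rellich's lemma $v_j\to0$ in $L^2(K)$. This contradicts
\eqref{fund}.
\end{pf}

The next lemma takes the place of completeness of the metric.

\begin{lemma}\label{dense}
For large $\mu>0$, the space $(\Box+\mu)C_0^\infty$ is dense in
$L^2(\tM,E)$.
\end{lemma}

\begin{pf}
Take $\mu>0$ with $2\mu\geq\sup\Lambda\Theta$, and let $h$ be
orthogonal to this space. Then $h$ is smooth and $\Box h=-\mu h$, so
that $\nabla^*\nabla h=(\Lambda\Theta-2\mu)h$ by Theorem \ref{BKN}. The
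function $u_\epsilon=(|h|_E^2+\epsilon)^{1/2}$ satisfies
$|du_\epsilon|\leq|\nabla h|_E$. With
$\Delta=\operatorname{div}\operatorname{grad}$, we obtain
\[
u_\epsilon\Delta u_\epsilon
=|\nabla h|_E^2-|du_\epsilon|^2+(2\mu-\Lambda\Theta)|h|_E^2\geq0 .
\]
Letting $\epsilon\to0$, we see that $|h|_E$ is subharmonic. It is
square integrable, hence zero by Lemma \ref{max}\,(ii).
\end{pf}

\begin{theorem}\label{approx}
There is a constant $C$ with the following property. For every
$u\in C_0^\infty$, there is a holomorphic function $f$ on $\tM$,
continuous at $o$, such that $\|u-f\|^2\leq C\|\db u\|^2$.
\end{theorem}

\begin{pf}
Let $D$ be the closure of the operator $\db$ defined on $C_0^\infty$.
Then $H=D^*D$ is a non-negative self-adjoint extension of $\Box$, and
$\ker H=\ker D$ consists of holomorphic functions.

For $w$ in the domain of $H$, Lemma \ref{dense} gives
$w_j\in C_0^\infty$ with $(H+\mu)w_j\to(H+\mu)w$. Since $(H+\mu)^{-1}$
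is bounded, $w_j\to w$ and $Hw_j\to Hw$. The inequality
$\langle Hw,w\rangle\leq C\|Hw\|^2$ of Lemma \ref{apriori} therefore
holds on the whole domain of $H$. By the spectral theorem, the spectrum
of $H$ does not meet the interval $(0,1/C)$. If $f$ is the orthogonal
projection of $u$ to $\ker H$, it follows that
\[
\|u-f\|^2\leq C\langle Hu,u\rangle=C\|\db u\|^2 .
\]
Finally, $f$ is continuous at $o$ by Corollary \ref{limit}.
\end{pf}

\subsection{Separation of points}

Denote by $\m$ the space of continuous functions on $\tM_c$ which are
holomorphic on $\tM$ and vanish at $o$. It is $\gamma$-invariant, and
it is a Fr\'echet space for uniform convergence on compact subsets of
$\tM_c$.

\begin{proposition}\label{separate}
The functions in $\m$ separate the points of $\tM_c$, and their
differentials span the holomorphic cotangent space at each point of
$\tM$.
\end{proposition}

\begin{pf}
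Let $x_1\neq x_2$ be points of $\tM$. By Taylor's formula, there are
disjoint, relatively compact coordinate balls $B_j$ centered at $x_j$,
and holomorphic quadratic polynomials $P_j$, such that
\[
\tfrac12|z|^2\leq\phi-2\re P_j\leq2|z|^2\quad\text{on }B_j .
\]
Fix cut-off functions $\chi_j$, compactly supported in $B_j$ and equal
to $1$ near $x_j$, and affine holomorphic functions $p_j$ on $B_j$. For
$t=c^k$ with $k$ large, put
\[
u=\chi_1p_1e^{tP_1}+\chi_2p_2e^{tP_2}.
\]
Apply Theorem \ref{approx} to $u\circ\sigma^k$, and pull the result
back by $\gamma^k$. This multiplies the metric by $t$ and replaces
$\psi$ by $\psi\circ\gamma^k$, which equals $t\phi$ on $B_1\cup B_2$.
We get a holomorphic function $f_t$, continuous at $o$, with
\[
\int_{B_1\cup B_2}|u-f_t|^2e^{-t\phi}dV
\leq\frac Ct\int_{B_1\cup B_2}|\db u|^2e^{-t\phi}dV
\leq Ce^{-\delta t}.
\]
Here $C$ and $\delta>0$ are independent of $t$; the last inequality
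holds because $\db\chi_j$ vanishes near $x_j$.

On the ball $|z|<t^{-1/2}$ about $x_j$, the integrand on the left is at
least $e^{-2}|p_j-f_te^{-tP_j}|^2$. Cauchy's estimates on this ball
lose only a power of $t$, so the 1-jet of $f_te^{-tP_j}$ at $x_j$
converges to that of $p_j$. Let $(p_1,p_2)$ run through a basis of the
space of pairs of 1-jets. For large $t$, the approximating pairs still
form a basis, and multiplication by $e^{tP_j}$ is invertible on jets.
Thus the 1-jets at $x_1$ and $x_2$ of a holomorphic function continuous
at $o$ can be prescribed arbitrarily.

Subtracting the value at $o$, we obtain all the assertions except the
separation of a point $x\in\tM$ from $o$. For this, choose $f\in\m$
with $f(x)\neq f(\gamma x)$. Then $f$ or $f\circ\gamma$ is non-zero at
$x$.
\end{pf}

\section{Embedding into a Hopf manifold}

\subsection{Coordinates near the origin}

\begin{definition}
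A map $\tM_c\to\C^N$ with components in $\m$ is called {\bf a system of
coordinates} if it is injective and its restriction to $\tM$ is an
immersion.
\end{definition}

We first find coordinates in which $\sigma$ does not contract too
fast.

\begin{proposition}\label{coordinates}
There are a system of coordinates $G$ and constants $\ell>1$, $R>0$
such that
\begin{equation}\label{lip}
|G(x)-G(y)|\leq\ell\,|G(\sigma x)-G(\sigma y)|
\end{equation}
for all $x,y$ in $U=\{\rho<R\}\subset\tM_c$.
\end{proposition}

\begin{pf}
We begin with the usual general position argument (cf.\
\cite[\S 5.3]{Ho}). Let $Y$ be the disjoint union of $\tM$, of
$\tM\times\tM$ without the diagonal, and of the holomorphic tangent
bundle without the zero section. Each $f\in\m$ defines a holomorphic
function $\hat f$ on $Y$, given on these three pieces by $f(x)$,
$f(x)-f(y)$ and $df(\xi)$. By Proposition \ref{separate}, the vanishing
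of $\hat f$ at a given point defines a closed hyperplane in $\m$. By
Baire's theorem, some $\hat f$ has no zeros on a given countable subset
of $Y$. Choose $f_1,f_2,\dots$ successively, so that $\hat f_j$ does
not vanish identically on any irreducible component of the common zero
set of $\hat f_1,\dots,\hat f_{j-1}$. Each step lowers the dimension of
this set, and $\dim Y=2n$. Hence $F=(f_1,\dots,f_{2n+1})$ is a system
of coordinates.

The map $F$ is a homeomorphism of the compact set $\{\rho\leq1\}$ onto
its image. Let $B$ be a ball centered at $0$ and disjoint from
$F(\{\rho=1\})$. Then $V=F(\{\rho\leq1\})\cap B$ satisfies the
assumptions of Theorem \ref{RSO}. Through $F$, the elements of $\m$
become bounded holomorphic functions on $V\setminus0$. By Theorem
\ref{RSO}, the increasing sequence of $\mathcal O_{V,0}$-modules
generated by the components of $F,F\circ\gamma,\dots,F\circ\gamma^r$
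stabilizes. For some $r$, therefore,
\[
F\circ\gamma^{r+1}=\sum_{k=0}^{r}h_k(F)\cdot(F\circ\gamma^k)
\quad\text{near }o,
\]
where the $h_k$ are matrices of holomorphic germs at $0\in\C^{2n+1}$.

It follows that the system of coordinates
$G=(F,F\circ\gamma,\dots,F\circ\gamma^r)$ satisfies
$G\circ\gamma=\Phi\circ G$ near $o$, where $\Phi$ is a holomorphic map
defined near $0$. Equivalently, $G=\Phi\circ G\circ\sigma$ near $o$.
Since $\Phi$ is Lipschitz near $0$, this gives \eqref{lip}.
\end{pf}

\subsection{Linearization of the monodromy}

\begin{theorem}\label{embedding}
There are a matrix $A\in\mathrm{GL}(N,\C)$, with eigenvalues in the
open unit disk, and an injective holomorphic immersion
$J:\tM\to\C^N\setminus0$ such that $J\circ\sigma=AJ$. It induces a
holomorphic embedding $M\to H_A$.
\end{theorem}

\begin{pf}
Let $G$, $\ell$, $U$ be as in Proposition \ref{coordinates}. Let
$\mathcal B$ be the Banach space of bounded continuous functions on $U$
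which are holomorphic on $U\setminus o$ and vanish at $o$, with the
sup-norm. Define $T:\mathcal B\to\mathcal B$ by $Tf=f\circ\sigma$. The
maximum principle gives $\|Tf\|=\max_{\rho=R/c}|f|$, so $T$ is compact
by Montel's theorem. Apply Theorem \ref{riesz} with
$\epsilon=1/(2\ell)$, and write $G=G'+G''$, where $G'$ has components
in $W$ and $G''$ in $W'$. Then $\ell^k\|T^kG''\|\to0$.

Suppose that every function in $W$ takes the same value at two points
$x,y\in U$. Since $W$ is $T$-invariant,
$G'(\sigma^kx)=G'(\sigma^ky)$ for all $k\geq0$. Iterating \eqref{lip},
we find
\[
|G(x)-G(y)|\leq\ell^k|G''(\sigma^kx)-G''(\sigma^ky)|
\leq2\ell^k\|T^kG''\|\longrightarrow0 .
\]
Hence $x=y$. Similarly, suppose that a tangent vector $\xi$ to
$U\setminus o$ is annihilated by $dw$ for all $w\in W$. The
infinitesimal form of \eqref{lip} and Cauchy's estimate give
\[
|dG(\xi)|\leq\ell^k|d(T^kG'')(\xi)|
\leq C_\xi\,\ell^k\|T^kG''\|\longrightarrow0 ,
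\]
so $\xi=0$.

A basis of $W$ thus defines an injective map $J:U\to\C^N$, with
$J(o)=0$, which is an immersion away from $o$. We have
$J\circ\sigma=AJ$, where $A$ is the invertible matrix of $T|_W$. If
$Tw=\lambda w$ and $w(x)\neq0$, then
$\lambda^kw(x)=w(\sigma^kx)\to0$, and so $|\lambda|<1$.

Extend $J$ to $\tM$ by putting $J(x)=A^{-k}J(\sigma^kx)$ for large $k$.
The extension is still an injective immersion, avoids $0$, and
satisfies $J\circ\sigma=AJ$. If $J(x)=A^kJ(y)$ for some $k\in\Z$, then
$x=\sigma^ky$. The induced map $M\to H_A$ is therefore an injective
immersion of a compact manifold, hence an embedding.
\end{pf}

\subsection{Positive potentials}

It remains to pull back a potential from the Hopf manifold. The
construction is that of \cite{OV3}, and we include the short argument.

\begin{corollary}\label{positive}
The covering $\tM$ carries a positive, proper automorphic potential.
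\end{corollary}

\begin{pf}
Write $A=e^Q$, where the eigenvalues of $Q$ have negative real parts.
Consider the Hermitian norm $\|z\|^2=\int_0^\infty|e^{sQ}z|^2ds$. For
$z\neq0$, the function $t\mapsto\|e^{tQ}z\|^2$ has negative derivative
and maps $\R$ onto $(0,\infty)$. The equation $\|e^{\tau(z)Q}z\|=1$
therefore defines a smooth function $\tau$ on $\C^N\setminus0$, with
$\tau(e^{tQ}z)=\tau(z)-t$. It has no critical points, and its sublevel
sets are punctured ellipsoids, so $\ii\partial\db\tau$ is positive on
$\ker\partial\tau$. The forms $\partial\tau$ and $\partial\db\tau$
descend to the compact manifold $H_A$. Hence, for large $p$,
\[
\ii\partial\db e^{p\tau}
=pe^{p\tau}\big(\ii\partial\db\tau+p\,\ii\partial\tau\wedge\db\tau\big)>0 .
\]
The function $e^{p\tau}\circ J$ is positive and strictly
plurisubharmonic, and $\gamma$ multiplies it by $e^p$. Its level sets
are compact, since $M$ is compact.
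\end{pf}

\begin{remark}
The analysis on $\tM$ depends on the dimension only through two
inequalities: $n/2\leq n-1$ in Lemma \ref{max}, and $n-1>0$ in Lemma
\ref{apriori}. Both hold for $n=2$, which is why surfaces need no
separate treatment.
\end{remark}

\end{document}
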